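\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\sD{\mathsf{D}}
\def\sa{\mathsf{a}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\left(#1\right)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{assL}{Assumption L}
\newtheorem*{assS}{Assumption S}
\newtheorem*{assT}{Assumption T}
\numberwithin{equation}{section}

\title[Crump--Mode--Jagers forests with arbitrary types]{Height processes of Crump--Mode--Jagers forests with arbitrary types: the spine determines the scaling limit}
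\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical Crump--Mode--Jagers forests whose individuals carry types in an arbitrary measurable space. We prove that, in suitable intrinsic units, the height process converges to reflected Brownian motion if and only if a Lindeberg condition holds along the spine. Under this condition alone, the forest with all its types is asymptotically the Brownian snake driven by its own spine. Scaling limits of the forest are thereby reduced to a problem about one particle. When the spine is stationary and ergodic, we deduce that finite variance is necessary and sufficient for a Brownian limit in the classical scaling, with no mixing, regeneration or spectral assumption. Every almost sure invariance principle with a L\'evy limit for the spine then lifts to the forest. This extends the Galton--Watson and Bellman--Harris universality classes to general branching processes, including those in random environment.
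\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and presentation of results}

\subsection{Crump--Mode--Jagers forests with arbitrary types}

In a Crump--Mode--Jagers (CMJ) forest, individuals give birth at random ages. Schertzer and Simatos~\cite{SS1,SS2,SS3} identified several universality classes for the scaling limits of these forests. One of their findings~\cite[Theorem D]{SS2} is that a finite offspring variance decouples chronology from genealogy. However the ages at childbearing depend on the number of children, heavy-tailed ages produce the same Brownian snake as in a Bellman--Harris forest.

Their method needs the lives to be i.i.d., since it rests on time reversal and on the ladder variables of a random walk. The general branching process of Jagers~\cite{Jagers}, in which each life depends on an inherited type, has no such structure. We show that the decoupling persists in this generality, and that it holds for every function of the ancestral line.

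Let $E$ be a measurable space of types. An individual of type $x$ has a finite random sequence of children, called its \emph{family}, with types $(x_i)$ whose joint law depends measurably on $x$. Given their types, individuals reproduce independently. We write $\P_x$ for the law of the tree with root of type $x$. Birth times, positions and environments can all be made part of the type. The order of siblings is arbitrary, so the chronological order of~\cite{SS2} is allowed.

Criticality is expressed by a \emph{mass function} $m:E\to(0,\infty)$ such that
\begin{equation}\label{eq:harmonic}
\E_x\Big[\sum_i m(x_i)\Big]=m(x),\qquad x\in E.
\end{equation}
The forest is a sequence of independent trees with law $\P_o$, which are assumed to be almost surely finite. All these data, including $E$ and the root type $o$, may depend on a scaling parameter $p\to\infty$.

\subsection{Spine, intrinsic height and intrinsic time}

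Let $m(u)$ be the mass of an individual $u$ and $a(u)$ the total mass of its siblings, with $a=0$ for roots. The \emph{intrinsic height} of $u$ is
\[ D(u)=\sum_{w\preceq u}a(w), \]
where the sum runs over the ancestors of $u$, including $u$. List the individuals as $u_0,u_1,\dots$ in depth-first order and spend a time $m(u)a(u)$ at $u$. In other words, put
\[ \Gamma_j=\sum_{i<j}m(u_i)a(u_i)\quad\text{and}\quad u_p(t)=u_j\ \text{ for }\ \Gamma_j\le t<\Gamma_{j+1}. \]
Define $H_p(t)=D(u_p(t))$, and let $\Lambda_p(t)$ be $m(o)$ times the rank of the tree that contains $u_p(t)$. (If almost surely nobody has a sibling, set $H_p=\Lambda_p=0$.)

The \emph{history} of $u$ consists of the type of its root, the families of its strict ancestors, and the rank in each family of the child leading to $u$. We regard $m$, $a$ and $D$ as functions of the history, and write $f(u)$ for any such function $f$.

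The \emph{spine} is the Markov chain of histories $(X_k)_{k\ge0}$ obtained as follows. The family of $X_{k-1}$ is drawn from the reproduction law biased by its total mass, and $X_k$ is a member of this family chosen proportionally to its mass. Its law and expectation, when started from $x$, are denoted by $\Q_x$, and $\Q=\Q_o$. We write $m_k,a_k,D_k$ for $m(X_k),a(X_k),D(X_k)$, and
\[ \tau_r=\inf\{k:D_k>r\},\qquad Y(r)=X_{\tau_r}. \]
Thus $Y$ is the spine indexed by intrinsic height. If $\tau_r=\infty$, then $Y(r)$ is a cemetery point at which all functions vanish.

\subsection{General invariance principle}

\begin{assL}
For all $r,\eps>0$, we have $\Q\big(\sup_{k\le\tau_r}(m_k+a_k)>\eps\big)\to0$ as $p\to\infty$.
\end{assL}

This is a Lindeberg condition: the spine meets no family of macroscopic mass. Let $B$ be a standard Brownian motion, and put $\Lambda(t)=-\min_{[0,t]}B$ and $H=2(B+\Lambda)$.

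\begin{theorem}\label{thm:A}
We have $(H_p,\Lambda_p)\Rightarrow(H,\Lambda)$, uniformly on compact sets, if and only if Assumption L holds.
\end{theorem}

Nothing is assumed about the way types evolve, and the limit contains no constant that depends on the model. In this respect the result is an analogue for trees of the martingale invariance principle.

\subsection{Main result: the spine determines the forest}

The \emph{Brownian snake driven by the spine} is the history-valued process $\tilde u_p$ whose marginals at times $t_1<\dots<t_n$ are as follows, conditionally on $H$. The history $\tilde u_p(t_1)$ is $Y(H(t_1))$ for a spine started from $o$. Let $r=\min_{[t_i,t_{i+1}]}H$. If $r>0$, keep the $i$th spine up to step $\tau_r$ and continue it independently. If $r=0$, start a new spine from $o$. In both cases $\tilde u_p(t_{i+1})$ is $Y(H(t_{i+1}))$ for the resulting spine. These marginals are consistent because $Y$ is Markov, see~\cite[Chapter IV]{LG}.

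\begin{theorem}\label{thm:B}
Suppose that Assumption L holds. Let $\varphi\in L^1(\R_+^n)$, and let $G(\cdot,\cdot,\mathbf t)$ be a bounded measurable functional which, for almost every $\mathbf t\in\R_+^n$, is almost surely continuous at $(H,\Lambda)$. Then for any measurable functions $f_{1,p},\dots,f_{n,p}$ of the history, bounded by $1$,
\[ \int\varphi(\mathbf t)\Big\{\E\Big[G(H_p,\Lambda_p,\mathbf t)\prod_{i}f_{i,p}(u_p(t_i))\Big]-\E\Big[G(H,\Lambda,\mathbf t)\prod_{i}f_{i,p}(\tilde u_p(t_i))\Big]\Big\}\,\d\mathbf t\longrightarrow0. \]
\end{theorem}

The test functions need no regularity and may depend on $p$, and the spine need not converge. The theorem says that the shape of the forest is asymptotically independent of the types along a sampled line, and that the dependence between siblings disappears. The reason for the second fact is simple. The conditional expectation of a test function is a bounded martingale along the spine, so it barely moves at a typical one of the many small families.

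\subsection{Ergodic spines: the Galton--Watson and Bellman--Harris classes}

We now fix one model and return to the usual units. Let $Mf(x)=\E_x\sum_if(x_i)$.

\begin{assS}
There are a probability measure $\mu$ and a function $h>0$ with $\mu M=\mu$, $Mh=h$ and $\mu(h)=1$. The Markov chain with kernel $M(x,\d y)h(y)/h(x)$ is ergodic under its stationary law $\pi=h\mu$. Finally,
\[ \sigma^2:=\E_\mu\Big[\sum_{i\ne j}h(x_i)h(x_j)\Big]>0. \]
\end{assS}

Ergodicity is meant in the sense of Birkhoff's theorem, so the chain may even be deterministic. We take $m=h/p$. Then the law of the spine does not depend on $p$, and neither do $\sa=pa$ and $\sD=pD$.

Let each child also carry a displacement in $\R^d$, drawn jointly with the rest of the family, and let $\zeta(u)$ be the sum of the displacements along the line of $u$. The main example is the birth time. Given constants $c_p$, let $W_u(t)$ be the value of $c_p\zeta$ at the ancestor of $u$ in generation $\lfloor pt\rfloor\wedge|u|$, where $|u|$ is the generation of $u$.

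Put $\cH=\frac2\sigma(B+\Lambda)$. For a L\'evy process $Z$, let $(W_t)$ be the snake with lifetime $\cH$ and spatial motion $Z$. Thus $W_t$ is a copy of $Z$ stopped at time $\cH(t)$, and $W_t$ and $W_{t'}$ agree until time $\min_{[t,t']}\cH$ and have independent increments afterwards.

\begin{theorem}\label{thm:C}
Suppose that Assumption S holds. The following is true for $\mu$-almost every root type $x$ and all $z,K>0$. Let $V_p$ be the set of individuals of generation at most $Kp$ in the first $\lfloor zp\rfloor$ trees.
\begin{enumerate}
\item If $\sigma^2=\infty$, then $p^{-2}\#V_p\to0$ in probability.
\item Assume that $\sigma^2<\infty$, and that $(c_p\zeta(X_{\lfloor pt\rfloor}))_{t\ge0}\Rightarrow Z$ in the Skorohod topology under $\Q_y$, for $\mu$-almost every $y$. Let $v_1,\dots,v_n$ be independent and uniform in $V_p$. Then
\[ \Big(\frac{\#V_p}{p^2},\Big(\frac{|v_i\wedge v_j|}p\Big)_{i,j},(W_{v_i})_i\Big)\Rightarrow\Big(\mathrm{Leb}(J),\Big(\min_{[t_i\wedge t_j,t_i\vee t_j]}\cH\Big)_{i,j},(W_{t_i})_i\Big), \]
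where $J=\{t:\sigma\Lambda(t)\le zh(x),\ \cH(t)\le K\}$ and the $t_i$ are independent and uniform in $J$.
\end{enumerate}
\end{theorem}

Here $|u\wedge v|$ is the generation of the last common ancestor, taken to be $0$ for different trees. With $\zeta=0$, the theorem gives the convergence of the genealogy to the Brownian forest, cut at height $K$, in the Gromov-weak sense.

Now let $b(u)$ be the birth time of $u$, and let $\bar b=\E_\mu\sum_ib_ih(x_i)$, where $b_i\ge0$ is the age at which the $i$th child is born. If $\bar b<\infty$, the hypothesis on $\zeta=b$ holds automatically with $c_p=1/p$ and $Z(t)=\bar bt$. This is the Galton--Watson class. If $Z$ is a $\beta$-stable subordinator, the limit is, up to constants, the $\lambda^2/\lambda^\beta$ snake of~\cite{SS2}. This is the Bellman--Harris class.

Uniform convergence may fail because of long thin lines, already for a single type~\cite{JM,SS1}. They are the only obstruction. Let $\ell(u)=|u|+b(u)$.

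\begin{assT}
This assumption holds at $x$ if, for all $0\le y<y'$,
\[ \lim_{\delta\downarrow0}\limsup_{p\to\infty}\ p\,\P_x\big(\exists\,w\preceq u:\ \ell(w)\le yp,\ \ell(u)>y'p,\ \sD(u)-\sD(w)\le\delta p\big)=0. \]
\end{assT}

\begin{theorem}\label{thm:D}
Suppose that Assumption S holds with $\sigma^2<\infty$ and $0<\bar b<\infty$. For $\mu$-almost every root type $x$, the convergence
\begin{equation}\label{eq:uniform}
p^{-1}\big(|u_{\lfloor p^2t\rfloor}|,\ b(u_{\lfloor p^2t\rfloor})\big)_{t\ge0}\Rightarrow(\cH,\bar b\,\cH)
\end{equation}
holds uniformly on compact sets if and only if Assumption T holds at $x$. In that case $p\,\P_x(\max_ub(u)>p)\to2\bar b\,h(x)/\sigma^2$.
\end{theorem}

\subsection{Explicit examples}

\begin{theorem}\label{thm:E}
In each of the following discrete-time models, where $b(u)=|u|$, the convergence~\eqref{eq:uniform} holds for $\mu$-almost every $x$.
\begin{enumerate}
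\item Assumption S holds with $\sigma^2<\infty$, and for some $\delta>0$,
\[ \sum_kq(k)<\infty,\quad\text{where}\quad q(k)=\E_\mu\#\{u:|u|=k,\ \sD(u)\le\delta k\}. \]
\item Assumption S holds with $\sigma^2<\infty$, $h$ is bounded, and $M^kf(x)/h(x)\to\mu(f)$ uniformly in $x$ and $|f|\le1$.
\item The tree is the critical percolation cluster of the root in a fixed tree $x$, and $\mu$ is the law of a supercritical Galton--Watson tree with finite variance and no leaves.
\item The tree is a Galton--Watson tree in a fixed environment $x$, and $\mu$ is the law of a stationary ergodic sequence of offspring distributions with mean one and expected variance in $(0,\infty)$.
\end{enumerate}
\end{theorem}

For a spatial example, consider a branching random walk on the infinite cluster of supercritical percolation in $\mathbb Z^d$, $d\ge2$. Let the offspring law have mean one and depend on the environment seen from the current site, with expected variance in $(0,\infty)$. The spine is the simple random walk on the cluster. The ergodicity and the quenched invariance principle proved in~\cite{BB} are the hypotheses of Theorem~\ref{thm:C}, so the forest converges to the Brownian snake in almost every environment.

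\subsection{Earlier work}

For a single type, Brownian limits go back to Aldous~\cite{Aldous}, see also~\cite{DLG,MM}, and discrete snakes are treated in~\cite{JM,DR}. Miermont~\cite{Miermont} handled finitely many types and de Raph\'elis~\cite{dR} countably many, by decomposing the tree at the individuals of one type. For general type spaces, Powell~\cite{Powell} treated branching diffusions in bounded domains, and Foutel-Rodier~\cite{FR} gave an approach based on moments of all orders. The closest result is that of Horton and Powell~\cite{HP}, for finite-variance branching Markov processes whose mean semigroup has Perron--Frobenius behavior. Case (2) of Theorem~\ref{thm:E} is an assumption of this kind. Quenched results have required separate arguments: case (3) is due to Archer and Lions~\cite{AL}, and i.i.d.\ environments in case (4) were studied by Conchon-Kerjan, Kious and Mailler~\cite{CKM}. To our knowledge, Theorems~\ref{thm:A} and~\ref{thm:B} are the first results of this kind with no assumption on the type process, and Theorem~\ref{thm:C} is the first that needs only ergodicity.

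Several of our tools are borrowed. The spine is that of Lyons, Pemantle and Peres~\cite{LPP}. The mass-weighted Lukasiewicz martingale, and its comparison with the height along the spine, are central in~\cite{Powell,HP}. Counting siblings along a line in order to measure height appears in~\cite{MM,CHK}. Time changes of the spatial motion of a snake appear in~\cite{BLL}, and sampling at exponential times in~\cite[Chapter 3]{DLG}.

\subsection{Beyond the Brownian case}

When Assumption L fails, as it does for stable offspring laws, we do not describe the possible limits. Theorems~\ref{thm:B} and~\ref{thm:C} concern randomly sampled individuals rather than fixed times. We do not treat the contour process, or trees conditioned on their exact size.

\section{Notation and set-up}

\subsection{Notation}

The parent of $u$ is $\hat u$, and $w\sim u$ means that $w$ is a sibling of $u$. Put $s(u)=m(u)+a(u)$. Split $a=a^++a^-$ according to whether the siblings are visited after or before $u$. Split $D=D^++D^-$ accordingly, and put $\Delta=D^+-D^-$. A subscript $k$ denotes evaluation at $X_k$.

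Given $z>0$, we write $\F$ for the set of individuals in the first $N_p$ trees, where $z_p:=N_pm(o)\to z$. We put $T_z=\inf\{t:\Lambda(t)>z\}$. For random quantities, $o(1)$ refers to convergence in probability.

\subsection{Identities for the spine}

By induction on $k$, we have the many-to-one formula
\begin{equation}\label{eq:m2o}
\E_x\Big[\sum_{|u|=k}m(u)f(u)\Big]=m(x)\,\Q_x[f(X_k)].
\end{equation}
For a set $A$ of histories, let $\cL(A)$ be the set of individuals of $\F$ that are in $A$ and have no strict ancestor in $A$. By~\eqref{eq:m2o}, its expected total mass is $z_p\Q(\exists k:X_k\in A)$.

Let $\cG_k^-$ be generated by $X_{k-1}$ and its family. Given $\cG_k^-$, the child $X_k$ is chosen proportionally to its mass. Summing over pairs of siblings, we get, for any order of siblings and any $g\ge0$,
\begin{equation}\label{eq:pairs}
\Q[\Delta_k-\Delta_{k-1}\mid\cG_k^-]=0,\qquad \Q\Big[\sum_{w\sim X_k}m(w)g(w)\,\Big|\,\cG_k^-\Big]=\Q[a_kg(X_k)\mid\cG_k^-].
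\end{equation}

Suppose that Assumption L holds and fix $r$. By a diagonal argument, there is $\eps_p\to0$ such that $m(o)\le\eps_p\le1$ for large $p$ and $\Q(\sup_{k\le\tau_r}s_k>\eps_p)=o(\eps_p)$. The variable
\[ I_k=\ind{D_{k-1}\le r,\ s_j\le\eps_p\text{ for all }j\le k} \]
is $\cG_k^-$-measurable. With probability tending to one, it equals $1$ for all $1\le k\le\tau_r$. Moreover
\begin{equation}\label{eq:I}
\sum_kI_ka_k\le r+1,\qquad\sum_kI_ka_k^2\le\eps_p(r+1).
\end{equation}
Since $|\Delta_k-\Delta_{k-1}|\le a_k$, Doob's $L^2$ inequality gives, for any uniformly bounded functions $g_p$,
\begin{equation}\label{eq:LR}
\sup_{k\le\tau_r}\Big|\sum_{j=1}^kg_p(X_{j-1})(\Delta_j-\Delta_{j-1})\Big|=o(1).
\end{equation}

\subsection{Lukasiewicz martingale}

Let $\xi(u)$ be the total mass of the children of $u$. Put $d_i=\xi(u_i)-m(u_i)$ and $S_j=\sum_{i<j}d_i$. By~\eqref{eq:harmonic}, $S$ is a martingale for the filtration generated by the families of $u_0,\dots,u_{j-1}$. These families determine the history of $u_j$. Counting the individuals that are born but not yet visited, we find
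\begin{equation}\label{eq:stack}
m(u_j)+D^+(u_j)=S_j+m(o)\times(\text{rank of the tree of }u_j).
\end{equation}
In particular $z_p+S$, stopped at $\#\F$, is a nonnegative martingale that first vanishes at $\#\F$. Burkholder's weak-type inequality for martingale transforms~\cite{Burkholder} provides a universal $C$ such that, for predictable $|g_i|\le\eta$,
\begin{equation}\label{eq:burk}
\P\Big(\max_{j\le\#\F}\Big|\sum_{i<j}g_id_i\Big|>y\Big)\le\frac{C\eta z_p}y.
\end{equation}

\begin{lemma}\label{lem:max}
For every root type $x$ and $r>0$, whether or not the tree is finite,
\[ \P_x\big(\sup_uD(u)>r\big)\le\frac{4m(x)}r\quad\text{and}\quad\Q_x\big(\inf_k(m_k+D_k)\le r\big)\le\frac r{m(x)}. \]
\end{lemma}

\begin{proof}
Cut the tree at some generation. Then~\eqref{eq:stack} is a nonnegative supermartingale started from $m(x)$, so $\max D^+>r/2$ has probability at most $2m(x)/r$. Reversing the order of siblings gives the same bound for $D^-$. Let the generation of the cut tend to infinity.

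For the second bound, note that $m_k+D_k=s_k+D_{k-1}$. By Jensen's inequality, with $0/0=0$ and $\xi$ the mass of an unbiased family of $X_{k-1}$,
\[ \Q\Big[\frac1{m_k+D_k}\,\Big|\,X_{k-1}\Big]=\frac1{m_{k-1}}\E_{X_{k-1}}\Big[\frac\xi{\xi+D_{k-1}}\Big]\le\frac1{m_{k-1}+D_{k-1}}. \]
The maximal inequality for this supermartingale concludes the proof.
\end{proof}

The first bound and the branching property have a consequence that we use twice. If the spine enters $A_p$ with probability tending to $0$, then for every $\delta>0$,
\begin{equation}\label{eq:line}
\P\big(\exists\,v\in\cL(A_p),\ u\succeq v:\ D(u)-D(v)>\delta\big)\le\frac{4z_p}\delta\,\Q(\exists k:X_k\in A_p)\longrightarrow0.
\end{equation}
The next lemma turns averaging along lines into averaging in depth-first order.

\begin{lemma}\label{lem:parts}
Let $\cA$ be a set of histories that contains $o$ and is closed under taking ancestors. Let $\Theta$ satisfy $\Theta(o)=0$ and $|\Theta|\le\eta$ on $\cA$. Put $\partial\Theta(u)=\Theta(u)-\Theta(\hat u)$, and $\partial\Theta(o)=0$. For a universal $C'$,
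\[ \P\Big(\max_{j\le\#\F}\Big|\sum_{i<j,\,u_i\in\cA}m(u_i)\,\partial\Theta(u_i)\Big|>y\Big)\le\frac{C'\eta z_p}y. \]
\end{lemma}

\begin{proof}
Let $\cA_j=\{u_i\in\cA:i<j\}$, and let $\cS_j$ be the set of children of members of $\cA_j$ that are not in $\cA_j$. Writing $\xi(u_i)$ as a sum over children gives
\[ \sum_{u_i\in\cA_j}m(u_i)\,\partial\Theta(u_i)=\sum_{w\in\cS_j}m(w)\Theta(\hat w)-\sum_{u_i\in\cA_j}\Theta(u_i)d_i. \]
The mass of $\cS_j$ is at most $z_p+\sum_{u_i\in\cA_j}d_i$, which is a nonnegative martingale. Apply Doob's inequality to the first term on the right and~\eqref{eq:burk} to the second.
\end{proof}

\section{Convergence of the intrinsic height process}

This section proves Theorem~\ref{thm:A}. The proof also shows that, under Assumption L,
\begin{equation}\label{eq:extra}
\max_{u\in\F}s(u)=o(1),\qquad\max_{j<\#\F}|D(u_j)-H_p(\Gamma_j)|=o(1),\qquad\Q(\tau_r<\infty)\to1.
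\end{equation}
In Steps 1--4 we assume L and fix $z>0$.

\subsection*{Step 1: there is no large family}
Fix $r$ and let $\cL$ be the set $\cL(\{u:D(\hat u)\le r,\ s(u)>\eps_p\})$. Its expected mass is $o(\eps_p)$. If it is not empty, it contains a whole family, and so has mass greater than $\eps_p$. Hence it is empty with probability tending to one. By Lemma~\ref{lem:max}, the event
\[ \Omega_p=\{D(u)\le r\text{ and }s(u)\le\eps_p\text{ for all }u\in\F\} \]
has probability at least $1-4z/r-o(1)$. As $r$ is arbitrary, $\max_\F s=o(1)$.

\subsection*{Step 2: the Lukasiewicz martingale}
Stop $S$ at the first index $j$ such that $u_j\notin\F$, or $D(u_j)>r$, or $s(u_j)>\eps_p$. Continue it with independent symmetric steps $\pm\eps_p$. The largest step of the resulting martingale is at most $\eps_p$ plus the mass of $\cL$, so its expectation tends to $0$.

Evaluate this martingale at the first index at which the sum of its squared steps exceeds $t$. We obtain martingales in continuous time whose largest jump tends to $0$ in $L^1$ and whose quadratic variation at time $t$ tends to $t$ in probability. Such martingales converge to $B$, by~\cite[Theorem 7.1.4]{EK}.

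On $\Omega_p$ the stopping occurs at $\#\F$, which is the first passage of $S$ at $-z_p$. First passage times are almost surely continuous functionals of Brownian motion. Put $C_j=\sum_{i<j}d_i^2$ and let $r\to\infty$. We conclude that the forests can be coupled with $B$ so that
\[ \max_{j\le\#\F}|S_j-B(C_j)|=o(1)\quad\text{and}\quad C_{\#\F}=T_z+o(1). \]

\subsection*{Step 3: the two clocks agree}
Let $\cS_j$ be as in the proof of Lemma~\ref{lem:parts}, with $\cA$ the set of all histories. Let $n_j$ be the number of roots among $u_0,\dots,u_{j-1}$. We have $d_i^2=\xi(u_i)^2-m(u_i)^2-2m(u_i)d_i$, and $\xi(u)^2$ is the sum of $m(w)s(w)$ over the children $w$ of $u$. Therefore
\[ C_j-\Gamma_j=\sum_{w\in\cS_j}m(w)s(w)-n_jm(o)^2-2\sum_{i<j}m(u_i)d_i. \]
On $\Omega_p$, the first two terms are together at most $\eps_p(2z_p+S_j)$ in absolute value. In the last term we may replace $m(u_i)$ by $m(u_i)\wedge\eps_p$. So~\eqref{eq:burk} gives $\max_{j\le\#\F}|C_j-\Gamma_j|=o(1)$.

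\subsection*{Step 4: left and right masses agree}
Let $A_p=\{u:D(\hat u)\le r,\ |\Delta(u)|>\eta\}$. By~\eqref{eq:LR}, the spine enters $A_p$ with vanishing probability. Along a line, the increments of $\Delta$ are bounded by those of $D$. Thus~\eqref{eq:line} with $\delta=\eta$ shows that $\max_\F|\Delta|\le2\eta+\eps_p$ on $\Omega_p$, outside an event of vanishing probability. Hence $\max_\F|\Delta|=o(1)$.

The last term of~\eqref{eq:stack} is within $m(o)$ of $-\min_{i\le j}S_i$, so it equals $\Lambda(\Gamma_j)+o(1)$. As $D=2D^+-\Delta$, we get $D(u_j)=H(\Gamma_j)+o(1)$, uniformly in $j<\#\F$. Since $z$ is arbitrary, this proves the convergence and the second claim of~\eqref{eq:extra}.

\subsection*{Step 5: the converse, for sibling masses}
From now on assume only that $(H_p,\Lambda_p)\Rightarrow(H,\Lambda)$. Then $m(o)\to0$. Let $O_p$ be the total time spent at individuals of $\F$ with $D\le r$. It converges in law to $\int_0^{T_z}\ind{H(t)\le r}\d t$, which has mean $zr$. On the other hand, \eqref{eq:m2o} gives
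\[ \E[O_p]=z_p\,\Q\big[\sup\{D_k:D_k\le r\}\big]\le z_pr. \]
By Fatou's lemma, $\E[O_p]\to zr$. So $(O_p)$ is uniformly integrable, and $\sup\{D_k:D_k\le r\}\to r$ in $\Q$-probability. Applying this along a fine grid of values of $r$, we obtain $\Q(\tau_r<\infty)\to1$ and $\sup_{k\le\tau_r}a_k=o(1)$ for every $r$. This also completes the proof of~\eqref{eq:extra}.

\subsection*{Step 6: the converse, for individual masses}
Let $A(u)=\sum_{w\preceq u}m(w)a(w)$ be the time spent at the ancestors of $u$. Between the visits of $w\preceq u$ and of $u$, the process $H_p$ does not go below $D(w)$. Hence, for every $\delta>0$,
\[ \max_\F A\le\delta+\mathrm{Leb}\Big\{t\le\Gamma_{\#\F}:H_p(t)\le\inf_{[t,t+\delta)}H_p\Big\}. \]
The corresponding set for $H$ is almost surely null, so $\max_\F A=o(1)$. By uniform integrability and~\eqref{eq:m2o}, for every $\eta>0$,
\[ \Q\Big[\sum_ka_k\ind{D_k\le r+3,\ A_k>\eta}\Big]\to0. \]
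Since $A_k$ is nondecreasing, Step 5 then yields $A_{\tau_{r+1}}=o(1)$.

Let $\eps\le1$ and let $k$ be the first index with $m_k>\eps$. By Lemma~\ref{lem:max}, with conditional probability at least $1/2$ we have $m_j+D_j-D_k>\eps/2$ for all $j\ge k$. On this event, $m_j\ge\eps/4$ as long as $D_j-D_k\le\eps/4$. If moreover $k\le\tau_r$, $\tau_{r+1}<\infty$ and $\max_{j\le\tau_{r+1}}a_j\le\eps/8$, then $A_{\tau_{r+1}}\ge\eps^2/32$. It follows that $\Q(\sup_{k\le\tau_r}m_k>\eps)\to0$. Together with Step 5, this is Assumption L. \qed

\section{Convergence to the snake}

Assume L. Fix $\theta>0$, put $\kappa=\sqrt{\theta/2}$, and let $\cE$ be an independent exponential variable with rate $\kappa$. For a history $x$ and $r<D(x)$, let $x|_r$ be the first ancestor of $x$ with $D>r$. Define
\begin{align*}
Rf(x)&=\Q_x\big[f(Y(D(x)+\cE))\big],\\
\cK f(x)&=\int_0^{D(x)}\kappa e^{-\kappa(D(x)-r)}Rf(x|_r)\,\d r+e^{-\kappa D(x)}Rf(o),
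\end{align*}
where under $\Q_x$ the spine prolongs the history $x$. So $\cK$ erases an exponential amount of the line and then grows an exponential amount of new spine. The key step is the next proposition, whose proof is deferred to Section~\ref{sec:proof-prop}.

\begin{prop}\label{prop:step}
Let $T$ be a sum of independent exponential variables and let $T'-T$ be a further one, with rate $\theta$, all independent of the forest. Let $\cF_T$ be generated by the summands of $T$ and by the histories of the individuals up to $u_p(T)$ in depth-first order. If $|f_p|\le1$, then
\[ \E[f_p(u_p(T'))\mid\cF_T]=\cK f_p(u_p(T))+o(1)\quad\text{and}\quad\E[f_p(u_p(T'-T))]=Rf_p(o)+o(1). \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first check that the snake satisfies the same two relations. By the Wiener--Hopf factorization of Brownian motion, there are independent copies $\cE_1,\cE_2$ of $\cE$, independent of the past at time $T$, such that
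\[ \min_{[T,T']}H=(H(T)-\cE_1)^+\quad\text{and}\quad H(T')=(H(T)-\cE_1)^++\cE_2. \]
Let $x=\tilde u_p(T)$. The conditional expectation of $f_p(\tilde u_p(T'))$ is given by the formula for $\cK f_p(x)$ with two changes. The erasure starts from level $H(T)$ instead of $D(x)$, and the growth starts from level $r$ instead of $D(x|_r)$. Each change costs at most $2\kappa\max_{w\preceq x}a(w)$. This is $o(1)$ by Assumption L and~\eqref{eq:extra}, because $x$ is a spine stopped at an independent level. The second relation is exact for the snake.

Let $T_1<\dots<T_n$ have independent exponential increments with rates $\theta_1,\dots,\theta_n$. For both the forest and the snake, we may remove the last factor in the expectation of the product, replacing $f_{n-1,p}$ by $f_{n-1,p}\cK f_{n,p}$, at a cost $o(1)$. By induction, the two expectations differ by $o(1)$. Linear combinations of the densities of such vectors $(T_i)$ are dense in $L^1(\{t_1<\dots<t_n\})$. This proves the theorem for $G=1$.

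Next let $G=\psi(\mathbf t)\prod_j\int\psi_j(t)g_j(H(t))\,\d t$, with $\psi$ bounded, $\psi_j$ integrable and $g_j$ bounded and continuous. This case follows from the previous one by adding sampling times with test functions $g_j\circ D$, since $D(\tilde u_p(t))=H(t)+o(1)$.

These functionals span an algebra that generates $\sigma(H,\mathbf t)$, and $\Lambda$ is a measurable function of $H$. So a general $G$ can be approximated by an element $G'$ of this algebra in $L^1(\P\otimes|\varphi|\,\d\mathbf t)$. By Theorem~\ref{thm:A}, $\int|\varphi|\,\E|G-G'|(H_p,\Lambda_p,\mathbf t)\,\d\mathbf t$ converges to the error of this approximation, which is arbitrarily small.
\end{proof}

\section{Ergodic spines}

In this section Assumption S holds, $o=x$, $m=h/p$ and $N_p=\lfloor zp\rfloor$. Thus $z_p\to zh(x)$.

\subsection{Proof of Theorem~\ref{thm:C}}

\subsection*{Step 1: ergodic averages}
Consider the sequence of the types of the spine, with their families and chosen children. Under $\Q_\pi$ it is a stationary Markov chain. It is ergodic, because its bounded harmonic functions are those of the chain of types. We have $\Q_\pi[\sa_1]=\sigma^2$ and $\pi(1/h)=1$. So for $\mu$-almost every $x$, $\Q_x$-almost surely,
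\begin{equation}\label{eq:birkhoff}
\frac{\sD_k}k\to\sigma^2\quad\text{and}\quad\frac1k\sum_{j\le k}\frac1{h(X_j)}\to1.
\end{equation}
Below we apply Birkhoff's theorem to countably many further functions, and discard the corresponding null sets of $x$.

Hopf's pointwise ergodic theorem for Markov operators~\cite{Krengel} states that $k^{-1}\sum_{j\le k}\Q_x[g(X_j)]\to\pi(g)$ for almost every $x$, when $g\in L^1(\pi)$. By Scheff\'e's lemma, the second limit in~\eqref{eq:birkhoff} therefore holds in $L^1(\Q_x)$. For a set $A$ of histories, \eqref{eq:m2o} reads
\begin{equation}\label{eq:count}
p^{-2}\,\E\#(V_p\cap A)=z_p\,\Q_x\Big[\frac1p\sum_{k\le Kp}\frac{\ind{X_k\in A}}{h(X_k)}\Big],
\end{equation}
and the variables in brackets are uniformly integrable.

If $\sigma^2=\infty$, then $\tau_r/p\to0$, so~\eqref{eq:count} tends to $0$ for $A=\{D\le r\}$. By Lemma~\ref{lem:max}, $V_p\subset A$ with probability at least $1-4z_p/r$. This proves part (1). From now on $\sigma^2<\infty$.

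\subsection*{Step 2: the trees are finite and Assumption L holds}
Let $U_k=\sum_{|u|=k}h(u)$. Lemma~\ref{lem:max} and~\eqref{eq:m2o} give
\[ \P_\mu(U_k\ge\delta)\le4/r+\Q_\pi(\sD_k\le r)/\delta, \]
so $U_k\to0$ in probability. As $\mu M^k=\mu$, generation $k$ is nonempty with $\P_\mu$-probability at most $\P_\mu(U_k\ge\delta)+\mu(h<\delta)$. Hence the tree is almost surely finite.

By~\eqref{eq:birkhoff}, $\tau_r/p\to r/\sigma^2$ and $\max_{k\le K'p}a_k\to0$ for every $K'$. It remains to bound $m_k$. Fix $\eps>0$, and $c$ such that $\pi(h\le c)>0$. By Birkhoff's theorem, almost surely for large $p$, every $k\le K'p$ is followed within $\eps p/(8\sigma^2)$ steps by some $j$ with $h(X_j)\le c$. For this $j$ we have $m_j+D_j-D_k\le\eps/2$. But if $k$ is the first index with $m_k>\eps$, then by Lemma~\ref{lem:max} no $j\ge k$ satisfies this inequality, with conditional probability at least $1/2$. Hence $\Q_x(\max_{k\le K'p}m_k>\eps)\to0$.

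\subsection*{Step 3: counting individuals}
Define $\Theta$ by $\Theta(o)=0$ and $m(u)\,\partial\Theta(u)=p^{-2}-m(u)a(u)/\sigma^2$ for $u\ne o$. Then
\[ \Theta(X_k)=\frac1p\sum_{j=1}^k\Big(\frac1{h(X_j)}-\frac{\sa_j}{\sigma^2}\Big), \]
so $\max_{k\le Kp}|\Theta(X_k)|\to0$. Apply Lemma~\ref{lem:parts} to the set $\cA$ of histories of generation at most $Kp$ along which $|\Theta|\le\eta$.

By~\eqref{eq:count}, $p^{-2}\#(V_p\setminus\cA)=o(1)$. Next consider the individuals of $\F$ with $D\le r$ that lie in exactly one of $\cA$ and $\{D\le\sigma^2K\}$. The expected time spent at them tends to $0$, by~\eqref{eq:m2o}, \eqref{eq:birkhoff} and bounded convergence. Letting $r\to\infty$ and $\eta\to0$, we obtain
\begin{equation}\label{eq:clock}
\max_{j\le\#\F}\Big|\frac{\#\{i<j:u_i\in V_p\}}{p^2}-\frac1{\sigma^2}\int_0^{\Gamma_j}\ind{H_p(t)\le\sigma^2K}\d t\Big|=o(1).
\end{equation}

Write $\Gamma(u_j)=\Gamma_j$, and let $J'=\{t:\Lambda(t)\le zh(x),\ H(t)\le\sigma^2K\}$. Jointly with the convergence in Theorem~\ref{thm:A}, $p^{-2}\#V_p$ converges to $\mathrm{Leb}(J')/\sigma^2$, and the $\Gamma(v_i)$ converge to independent uniform points of $J'$. Also~\eqref{eq:count} and~\eqref{eq:birkhoff} give
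\begin{equation}\label{eq:gen}
\max_{w\preceq v_i}\big|D(w)-\sigma^2|w|/p\big|=o(1).
\end{equation}
For $u,v\in\F$, the minimum of $D$ over the individuals between $u$ and $v$ is within $\max_\F s$ of $D(u\wedge v)$. By~\eqref{eq:extra} and~\eqref{eq:gen}, $\sigma^2|v_i\wedge v_j|/p$ is therefore the minimum of $H_p$ between $\Gamma(v_i)$ and $\Gamma(v_j)$, up to $o(1)$. Since $H(\sigma^2\cdot)/\sigma^2$ has the law of $\cH$, this proves the convergence of the first two coordinates in part (2).

\subsection*{Step 4: the snake driven by the spine converges}
Let $e_p(y)\le1$ be the Prohorov distance between the law of $(c_p\zeta(X_{\lfloor pt\rfloor}),D_{\lfloor pt\rfloor})_{t\ge0}$, for a spine started afresh from type $y$, and the law of $(Z(t),\sigma^2t)_{t\ge0}$. Then $\bar e_q=\sup_{p\ge q}e_p$ decreases to $0$ $\pi$-almost everywhere. By Birkhoff's theorem, $\Q_x$-almost surely,
\[ \limsup_{p\to\infty}\int_0^re_p(Y(r'))\,\d r'\le\lim_{p\to\infty}\frac1p\sum_{k\le\tau_r}\sa_k\bar e_q(X_k)=\frac r{\sigma^2}\Q_\pi[\sa_1\bar e_q(X_1)], \]
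and the right side tends to $0$ as $q\to\infty$.

Fix $0<t_1<\dots<t_n$. The level $r_i=\min_{[t_i,t_{i+1}]}H$ has a density on $(0,\infty)$, and given $H$ the $i$th line of the snake is a spine. So on $\{r_i>0\}$, the type from which the next line is continued satisfies $e_p=o(1)$. On $\{r_i=0\}$ we use $e_p(x)\to0$.

By induction on $i$, the new portions of the successive lines converge, jointly with $H$, to independent copies of $Z$. A portion between levels $r$ and $r'$ lasts $(r'-r)/\sigma^2$ in the limit. As $Z$ has no fixed discontinuity, stopping and concatenating these paths are almost surely continuous operations. Hence $(|\tilde u_p(t_i)|/p,W_{\tilde u_p(t_i)})_i$ converges to the lifetimes and paths, at the times $t_i$, of the snake with lifetime $H/\sigma^2$ and spatial motion $Z$.

\subsection*{Step 5: uniform sampling}
Fix $\delta>0$ and let $v_i'=u_p(\Gamma(v_i)+\delta\chi_i)$, with the $\chi_i$ independent and uniform in $[0,1]$. Given the forest, $\Gamma(v_i)+\delta\chi_i$ has a density bounded by $1/\delta$. By~\eqref{eq:clock}, up to an error $o(1)$ in $L^1$, this density is a functional of $(H_p,\Lambda_p)$ that is almost surely continuous at $(H,\Lambda)$. So Theorem~\ref{thm:B} and Step 4 give the joint limit of the $(|v_i'|/p,W_{v_i'})$ and their sampling times. It is the snake sampled at uniform points of $J'$ shifted by $\delta\chi_i$. As $\delta\to0$, this limit converges in total variation to the one without shifts.

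It remains to compare $W_{v_i}$ with $W_{v_i'}$. Call $u$ \emph{rough} if $c_p\zeta$ oscillates by more than $\eta$ over the last $\gamma p$ generations of its line. By Skorohod tightness, with probability arbitrarily close to one, the indices $k\le Kp$ at which $X_k$ is rough lie in a bounded number of intervals of length $\gamma p+1$. The bound does not depend on $\gamma$ or $p$. By~\eqref{eq:count} and~\eqref{eq:birkhoff}, $\P(v_i\text{ is rough})\to0$ as $p\to\infty$ and then $\gamma\to0$. The same holds for $v_i'$, uniformly in $\delta$, by the limit just found.

For fixed $\gamma$, both $v_i$ and $v_i'$ are within $\gamma p$ generations of a common ancestor, with probability tending to one as $p\to\infty$ and then $\delta\to0$. This follows from Step 3 and the continuity of $H$. If neither is rough, their paths then differ by at most $2\eta$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:D}}

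Put
\[ \rho(u)=\Big|\frac{|u|}p-\frac{D(u)}{\sigma^2}\Big|+\Big|\frac{b(u)}p-\frac{\bar bD(u)}{\sigma^2}\Big|. \]
By Birkhoff's theorem, $\max_{k\le Kp}\rho(X_k)\to0$ for every $K$.

Assume T. Let $A_p=\{u:D(\hat u)\le r,\ \rho(u)>\eta\}$ and work on $\Omega_p$. An individual $u\in\F$ with $\rho(u)>\eta$ descends from some $v\in\cL(A_p)$. By~\eqref{eq:line}, with probability tending to one, all such pairs satisfy $D(u)-D(\hat v)\le2\delta$. Then
\[ \rho(u)\le\eta+\frac{2(1+\bar b)\delta}{\sigma^2}+\frac{\ell(u)-\ell(\hat v)}p\quad\text{and}\quad\frac{\ell(\hat v)}p\le\frac{(1+\bar b)r}{\sigma^2}+\eta. \]
If $\ell(u)-\ell(\hat v)>2\eta p$, then the event in Assumption T, with $2\delta$ for $\delta$, occurs in one of the $N_p$ trees for one of finitely many pairs $(y,y')=(j\eta,(j+1)\eta)$. Its probability vanishes as $p\to\infty$ and then $\delta\to0$. Hence
\begin{equation}\label{eq:rho}
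\max_\F\rho=o(1).
\end{equation}
In particular $V_p=\F$ with high probability when $K$ is large, and~\eqref{eq:clock} gives $j/p^2=\Gamma_j/\sigma^2+o(1)$ uniformly in $j\le\#\F$. Now~\eqref{eq:uniform} follows from Theorem~\ref{thm:A} and~\eqref{eq:extra}. Moreover
\[ \P_x\big(\max_ub(u)\le p\big)^{N_p}\to\P\Big(\max_{[0,T_{zh(x)}]}H\le\sigma^2/\bar b\Big)=e^{-2z\bar bh(x)/\sigma^2}, \]
which is the last claim of the theorem.

Conversely, assume~\eqref{eq:uniform}. If $\F\ne V_p$, the first individual of generation greater than $Kp$ has index at most $\#V_p$. By~\eqref{eq:clock}, the limit of $p^{-2}\#V_p$ is at most $T_{zh(x)}/\sigma^2$ for every $K$. So~\eqref{eq:uniform} implies that $\P(\F\ne V_p)\to0$ as $p\to\infty$ and then $K\to\infty$. The two clocks therefore agree as above.

It follows that $t\mapsto\rho(u_{\lfloor p^2t\rfloor})$ is asymptotically equicontinuous. It tends to $0$ in measure by~\eqref{eq:count}, so~\eqref{eq:rho} holds. When $(1+\bar b)\delta/\sigma^2<y'-y$, the event in Assumption T thus occurs in none of the $N_p$ independent trees, with probability tending to one. Its probability for one tree is then $o(1/p)$. \qed

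\section{Applications}

We prove Theorem~\ref{thm:E} by checking Assumption T. Since $\ell(u)=2|u|$, we may replace $\ell$ by the generation. By monotonicity it suffices to consider rational $y<y'$.

\subsection{Case (1)}
Let $\eta=(y'-y)/4$. For large $j$, choose an integer $k_j\in[\eta2^j,\eta2^{j+1})$ that minimizes $q$. Then $\sum_j2^jq(k_j)<\infty$. For $2^j\le p<2^{j+1}$, the interval $[yp,y'p]$ contains some $[ik_j,(i+1)k_j]$ with $i\le2y'/\eta$.

Let $g_j(x)$ be the expected number under $\P_x$ of lines that cross one of these intervals of generations while $\sD$ increases by at most $\delta k_j$. As $\mu M=\mu$, we have $\mu(g_j)\le(1+2y'/\eta)q(k_j)$. So $2^jg_j(x)\to0$ for almost every $x$. The probability in Assumption T, with $\delta\eta/2$ for $\delta$, is at most $g_j(x)$.

\subsection{Case (2)}
Choose $k_0$ with $M^{k_0}1\le2h$. By~\eqref{eq:m2o}, $q(k)\le2\Q_\pi(\sD_{k-k_0}\le\delta k)$. As $h$ is bounded, the type of $X_k$ converges to $\pi$ in total variation, uniformly in the starting type. Since $\sigma^2>0$, there are $k_1$ and $c>0$ with $\Q_y(\sa_{k_1}>c)\ge c$ for all $y$. So $\sD_k/c$ dominates a binomial variable with parameters $\lfloor k/k_1\rfloor$ and $c$. For small $\delta$, $q$ decays exponentially and case (1) applies.

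\subsection{Case (3)}
Let $\nu$ be the offspring variable of the underlying tree. The type of a vertex is the infinite subtree above it, and each child is kept with probability $1/\E\nu$. Then $\mu M=\mu$, and the Kesten--Stigum martingale limit $h$ satisfies $Mh=h$, $h>0$ and $\mu(h)=1$. The spine is the ray given by the limit uniform measure, and it is ergodic by~\cite{LPP2}. Also $\sigma^2=\E[\nu(\nu-1)]/(\E\nu)^2\in(0,\infty)$.

Under $\P_\mu$ the cluster is a critical Galton--Watson tree, and the sibling masses along a line are functions of disjoint subtrees. Hence $q(k)$ is the probability that a sum of $k$ i.i.d.\ nonnegative variables, not identically zero, is at most $\delta k$. This decays exponentially for small $\delta$, and case (1) applies.

\subsection{Case (4)}
The type is the sequence of present and future offspring distributions, and $M$ acts as the shift. Assumption S holds with $h=1$, and $\sigma^2$ is the expected variance. Under $\Q_x$ the $\sa_k$ are independent. By the ergodic theorem, there is $c>0$ such that for almost every $x$ the set of $k$ with $\Q_x(\sa_k\ge1)\ge c$ has positive density. So $\Q_x(\sD_{\lfloor y'p\rfloor}-\sD_{\lceil yp\rceil}\le\delta p)$ is exponentially small in $p$ when $\delta$ is small. By~\eqref{eq:m2o}, it bounds the probability in Assumption T. \qed

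\section{Proof of Proposition~\ref{prop:step}}\label{sec:proof-prop}

Mark the time axis with a Poisson process of rate $\theta$, so that each individual $u$ is marked independently with probability $1-e^{-\theta m(u)a(u)}$. We show that the first marked individual of a subtree is asymptotically a spine stopped at an exponential level. We then sum over the subtrees that remain to be explored.

\subsection{Estimates on siblings}

For a type $x$, let
\[ \lambda(x)=\Q_x\Big[\sum_{j\ge1}2^{-j}\Big(1\wedge\sup_{k\le\tau_j}s_k\Big)\Big], \]
where the spine is started afresh from a root of type $x$. Assumption L says that $\lambda(o)\to0$. We call \emph{modulus} a bounded nondecreasing function $\omega\ge0$ with $\omega(0+)=0$.

\begin{lemma}\label{lem:sib}
Assume L. For every $r$, every modulus $\omega$ and all $|f_p|\le1$, the following quantities are $o(1)$ under $\Q$:
\begin{gather}
\sum_{1\le k\le\tau_r}\ \sum_{w\sim X_k}m(w)\,\omega(\lambda(w)),\label{eq:sib1}\\
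\sum_{1\le k\le\tau_r}\Big(a_k|Rf_p(X_k)-Rf_p(X_{k-1})|+\sum_{w\sim X_k}m(w)|Rf_p(w)-Rf_p(X_{k-1})|\Big).\label{eq:sib2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to bound the expectations of these sums taken over all $k$ with a factor $I_k$. By~\eqref{eq:pairs}, a sum $\sum_{w\sim X_k}m(w)g(w)$ may then be replaced by $a_kg(X_k)$.

Let $\Xi=\sum_j2^{-j}(1\wedge\sup_{i\le\tau_{r+1+j}}s_i)$, so that $\Q[\Xi]\to0$. On $\{I_k=1\}$ we have $\lambda(X_k)\le\Q[\Xi\mid X_k]$. Doob's inequality gives $\sup_kI_k\lambda(X_k)=o(1)$, and~\eqref{eq:sib1} follows from~\eqref{eq:I}.

For~\eqref{eq:sib2}, consider the martingale
\[ M_k=\Q[f_p(Y(\cE))\mid X_k]=\int_0^{D_k}\kappa e^{-\kappa t}f_p(Y(t))\,\d t+e^{-\kappa D_k}Rf_p(X_k), \]
which is bounded by $1$. On $\{I_k=1\}$ this formula gives
\[ |Rf_p(X_k)-Rf_p(X_{k-1})|\le e^{\kappa(r+1)}\big(|M_k-M_{k-1}|+2\kappa a_k\big). \]
We have $\Q[\sum_k(M_k-M_{k-1})^2]\le1$. By the Cauchy--Schwarz inequality and~\eqref{eq:I}, the expectation to be bounded is $O(\sqrt{\eps_p})$.
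\end{proof}

\subsection{The first marked individual}

For a history $x$, let $v$ be the first marked strict descendant of $x$ in depth-first order, and put $\Phi f(x)=\E_x[f(v);\,v\text{ exists}]$.

\begin{lemma}\label{lem:first}
There is a modulus $\omega$, depending only on $\theta$, with the following property. For every model, every $x$ whose tree is almost surely finite, and all $|f|\le1$,
\[ \Big|\frac{\Phi1(x)}{m(x)}-2\kappa\Big|\le\omega(\lambda(x))\quad\text{and}\quad\Big|\frac{\Phi f(x)}{m(x)}-2\kappa Rf(x)\Big|\le\omega(\lambda(x)). \]
\end{lemma}

\begin{proof}
We may take $x$ to be a root. The expected time spent at individuals with $D\le1$ is at most $m(x)$. With Lemma~\ref{lem:max}, this gives $\Phi1(x)\le(4+\theta)m(x)$. So both left sides are bounded, and it suffices to show that they tend to $0$ along any sequence of models satisfying L, with $x=o$ and $f=f_p$.

By the proof of Theorem~\ref{thm:A},
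\[ (1-\Phi1(o))^{N_p}=\E[e^{-\theta\Gamma_{\#\F}}]\to\E[e^{-\theta T_z}]=e^{-2\kappa z}. \]
This proves the first bound, for some modulus.

The individuals that precede $v$ are its strict ancestors, and the subtrees of the left siblings of its ancestors. So~\eqref{eq:m2o} gives $\Phi f(o)/m(o)=\Q[\sum_{k\ge1}\alpha_kf(X_k)]$, where
\[ \alpha_k=\frac{1-e^{-\theta m_ka_k}}{m_k}\prod_{j<k}e^{-\theta m_ja_j}\prod_{j\le k}\ \prod_{w\sim X_j,\ w\text{ left}}e^{-\theta m(w)a(w)}(1-\Phi1(w)). \]
Uniformly in $k\le\tau_r$, the exponential factors in these products contribute $1+o(1)$, by~\eqref{eq:I}. By the first bound, \eqref{eq:sib1} and~\eqref{eq:LR}, the sum of the $\Phi1(w)$ is $2\kappa D_k^-+o(1)=\kappa D_k+o(1)$. Each term of this sum is $O(\eps_p)$. As $\theta=2\kappa^2$, we get, uniformly in $k\le\tau_r$,
\[ \alpha_k=\alpha'_k(1+o(1)),\quad\text{where}\quad\alpha_k'=2\kappa\int_{D_{k-1}}^{D_k}\kappa e^{-\kappa t}\,\d t. \]
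Since $\sum_k\alpha'_k\le2\kappa$ and $\sum_{k>\tau_r}\alpha_k'\le2\kappa e^{-\kappa r}$, it follows that $\Q[\sum_k(\alpha_k'-\alpha_k)^+]\to0$.

Both $\Q[\sum_k\alpha_k]$ and $\Q[\sum_k\alpha_k']$ tend to $2\kappa$, by the first bound and by~\eqref{eq:extra} respectively. Hence $\Q[\sum_k|\alpha_k-\alpha_k'|]\to0$. As $\Q[\sum_k\alpha_k'f(X_k)]=2\kappa Rf(o)$, the second bound follows.
\end{proof}

\subsection{End of the proof}

The first marked individual of the forest has law $\Phi(\cdot)(o)/\Phi1(o)$. So Lemma~\ref{lem:first} gives the second claim of the proposition.

For the first claim, let $v=u_p(T)$ and write $f=f_p$. Given $\cF_T$, the unexplored subtrees are independent and have their unconditional laws. The next mark falls on $v$ or on one of its descendants with probability at most $m(v)(\theta a(v)+4+\theta)=o(1)$.

Otherwise the exploration visits the subtrees of the right siblings $w_1,w_2,\dots$ of the ancestors of $v$, from the top down, and then new trees. Put
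\[ \bar\Phi f(w)=(1-e^{-\theta m(w)a(w)})f(w)+e^{-\theta m(w)a(w)}\Phi f(w). \]
Then $\E[f(u_p(T'))\mid\cF_T]=\Psi(v)+o(1)$, where
\[ \Psi(v)=\sum_i\bar\Phi f(w_i)\prod_{j<i}(1-\bar\Phi1(w_j))+\frac{\Phi f(o)}{\Phi1(o)}\prod_j(1-\bar\Phi1(w_j)). \]

We first evaluate $\Psi$ at $v=X_k$ under $\Q$. All errors are uniform in $k\le\tau_r$. By Lemma~\ref{lem:first} and~\eqref{eq:sib1},
\[ \sum_i|\bar\Phi f(w_i)-2\kappa m(w_i)Rf(w_i)|=o(1)\quad\text{and}\quad\sum_i|\bar\Phi1(w_i)-2\kappa m(w_i)|=o(1). \]
If $w_i\sim X_l$, then $\sum_{j<i}m(w_j)=(D_k-D_{l-1})/2+o(1)$ by~\eqref{eq:LR}. Therefore
\[ \Psi(X_k)=\sum_{l=1}^k2\kappa e^{-\kappa(D_k-D_{l-1})}\sum_{w\sim X_l,\ w\text{ right}}m(w)Rf(w)+e^{-\kappa D_k}Rf(o)+o(1). \]
By~\eqref{eq:sib2}, the inner sum may be replaced by $a_l^+Rf(X_{l-1})$. By~\eqref{eq:LR} with $g_p=e^{\kappa(D\wedge r)}Rf$, we may then replace $2a_l^+$ by $a_l$. By~\eqref{eq:sib2} again, we may replace $Rf(X_{l-1})$ by $Rf(X_l)$. Finally, $X_k|_t=X_l$ for $D_{l-1}\le t<D_l$, and the $a_l$ are uniformly small. We have shown that
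\[ \max_{k\le\tau_r}|\Psi(X_k)-\cK f(X_k)|=o(1). \]

It remains to pass from the spine to $v$. The density of $T$ is bounded by some constant $c$. By~\eqref{eq:m2o},
\[ \P\big(v\in\F,\ D(v)\le r,\ |\Psi(v)-\cK f(v)|>\eta\big)\le c\,z_p\,r\ \Q\Big(\max_{k\le\tau_r}|\Psi(X_k)-\cK f(X_k)|>\eta\Big), \]
which tends to $0$. By Theorem~\ref{thm:A}, the event $\{v\in\F,\ D(v)\le r\}$ has probability arbitrarily close to one when $z$, $r$ and then $p$ are large. This proves Proposition~\ref{prop:step}. \qed

\end{document}
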